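\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\diam}{diam}

\title{Multidimensional Partial Sums with Few Terms:\\ A Tight Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In SoCG'89, Chazelle and Rosenberg \cite{CR89} showed how to store $m$ sums of entries of a $d$-dimensional array of $N=n^d$ semigroup elements, so that the sum over any axis-parallel box can be assembled from $O(\alpha(m,N)^d)$ of them. Here $\alpha$ is the inverse Ackermann function. The known lower bound, $\Omega(\alpha(m,N))$, comes from Yao's work on one-dimensional arrays, and the gap has persisted in every dimension $d\ge2$.

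We close this gap and determine the leading constant. For fixed $d$ and any $m$ above a constant multiple of $N$, the optimal number of terms per query is $d2^d\alpha(m,N)\pm O(1)$. The upper bound is attained by a data structure with $O(m)$ preprocessing time and $O(\alpha(m,N))$ query time. We also determine the storage needed for exactly $k$ terms, for every $k\ge(2d-1)2^d+2$. It is $\Theta(N\alpha_{2j}(n))$, where $j=1+\lfloor (k-2^d)/(d2^d)\rfloor$ and $\alpha_4(n)=\log^*n,\ \alpha_6(n)=\log^{**}n,\dots$ is the inverse Ackermann hierarchy.
\end{abstract}

\section{Introduction}

Let each point of the grid $[n]^d$ hold an element of a commutative semigroup, and let $N=n^d$. A \emph{partial-sum query} specifies a \emph{box}, that is, a product of $d$ intervals, and asks for the sum of the elements in it. We may precompute the sums over some subsets of the grid, and must answer each query by adding up precomputed sums. The number of precomputed sums, including the entries themselves, is the \emph{storage}. The sums used for a query are its \emph{terms}. Since subtraction is not allowed, a single solution serves for maxima, unions, greatest common divisors and any other commutative, associative operation.

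This is the special case of orthogonal range searching in which the points fill a grid; for scattered points see \cite{Cha90,Afs19}. The basic question is how the number of terms depends on the storage. Throughout the paper, constants in asymptotic notation depend on $d$ and on nothing else.

\subsection{Known upper bounds}

\paragraph{One dimension.}
Yao \cite{Yao82} achieved $O(\alpha(m,n))$ terms with storage $m\ge 2n$. For a prescribed number $t$ of terms, storage $O(n\alpha_t(n))$ is enough; see \cite{AS87,HTYZ18}. Here $\alpha_2(n)=\lceil\log n\rceil$, $\alpha_3(n)=\lceil\log\log n\rceil$ and $\alpha_4(n)=\log^*n$, and each further increase of $t$ by two adds a star. (Definitions are in Section~\ref{sec:ack}.) Odd values $t\ge5$ give no asymptotic gain over $t-1$, so we only use indices in
\[
\mathcal T=\{2,3,4,6,8,10,\dots\}.
\]

\paragraph{Higher dimensions.}
Chazelle and Rosenberg \cite{CR89} achieved $O(\alpha(m,N)^d)$ terms whenever $m/N$ exceeds a constant depending on $d$. The exponent comes from decomposing each side of the box separately and taking all products of the pieces. In the same way one gets $t^d$ terms with storage $O(N\alpha_t(n)^d)$. To our knowledge, these bounds have not been improved for general semigroups. Constant query time with linear space is possible in groups, by inclusion--exclusion, and for minima \cite{YA10}, but these solutions rely on subtraction and on comparisons, respectively.

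\subsection{Known lower bounds}

In one dimension, Yao \cite{Yao82} proved that $\Omega(\alpha(m,n))$ terms are necessary. Alon and Schieber \cite{AS87} proved that $t$ terms require storage $\Omega(n\alpha_t(n))$, and Hu, Tao, Yang and Zhou \cite{HTYZ18} gave a bound that remains tight for nonconstant $t$. Le, Milenkovi\'c and Solomon \cite{LMS22,LMS23} extended the tradeoff to $(1+\epsilon)$-spanners of hop-diameter $t$ on the line. For that purpose, \cite{LMS22} made the Alon--Schieber induction robust to the loss of a small fraction of the points.

In dimension $d$, one can apply the bounds for partial sums to each of $n^{d-1}$ parallel lines. This gives $\Omega(\alpha(m,N))$ terms for storage $m$, and storage $\Omega(N\alpha_k(n))$ for $k\in\mathcal T$ terms. With linear storage, then, the number of terms was only known to lie between $\alpha$ and $\alpha^d$. With $k$ terms, the relevant index in the hierarchy was only known to lie between about $k^{1/d}$ and $k$.

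\subsection{Our contribution}

We show that the cost of a query is governed by the edges of the box. A box has $2^d$ corners and $d2^{d-1}$ edges. If every edge is met by $t$ terms, and edges share terms only at the corners, then the number of these terms is
\[
K_t=2^d+(t-2)\,d2^{d-1}.
\]
In particular, $K_{2j}=2^d(1+d(j-1))$. These numbers are exactly the points at which the storage drops to the next level of the hierarchy.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $n\ge4$ and $k\ge2^d$, and let $t$ be the largest element of $\mathcal T$ with $K_t\le k$.
\begin{enumerate}
\item Answering all box queries in $[n]^d$ with at most $k$ terms requires storage $\Omega(N\alpha_t(n))$.
\item Storage $O(N\alpha_t(n)^d)$ suffices.
\item If $k\ge(2d-1)2^d+2$, then storage $O(N\alpha_t(n))$ suffices.
\end{enumerate}
\end{theorem}

The lower bound allows arbitrary stored subsets and overlapping terms. The upper bounds store only boxes and use disjoint terms. In the plane, for example, the optimal storage is $\Theta(N\log^*n)$ for $14\le k\le19$ and $\Theta(N\log^{**}n)$ for $20\le k\le27$.

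The constants in Theorem~\ref{thm:main} do not depend on $k$. We can therefore invert the tradeoff, which we do in Appendix~\ref{app}.

\begin{theorem}\label{thm:alpha}
For every $d\ge 1$ there is a constant $C_d$ such that, for all $n\ge4$ and $m\ge C_dN$, the optimal worst-case number of terms with storage at most $m$ is
\[
d2^d\alpha(m,N)\pm O(1).
\]
The upper bound is attained by a data structure with $O(m)$ space and preprocessing time and $O(\alpha(m,N))$ query time.
\end{theorem}

Running times refer to a word RAM in which a semigroup element occupies one cell and an addition takes unit time. Taking $m=C_d(N+q)$ shows that $q$ queries can be answered in total time $O(N+q\,\alpha(N+q,N))$, including preprocessing. Thus the exponent $d$ also disappears from the off-line problem, where an inverse Ackermann factor is needed already on the line \cite{CR91}. The upper bounds extend to arrays with unequal sides (Remark~\ref{rem:sides}).

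For the finitely many $k$ with $2^d\le k<(2d-1)2^d+2$, we determine the level of the hierarchy but leave the power of $\alpha_t(n)$ open. Our lower bounds are in the semigroup model, like the earlier ones; they are not cell-probe bounds.

\subsection{Proof overview}

Our lower bound builds on the argument of \cite{LMS22}, which in turn builds on \cite{AS87}. There, the line is cut into blocks, and a point is called \emph{global} if it has an edge into another block. If many points are global, the spanner pays $\Omega(n)$ edges at this scale. Otherwise a typical path spends its first and last hops inside blocks, and one continues with two hops fewer. A separation property keeps edges of larger scales out of the argument, and the induction is strengthened so that the global points can be discarded.

The one-dimensional theorem cannot be used as a black box. It provides a hard interval on every line, but these intervals need not be edges of a common box, and one stored set might serve several edges. What we need is the robust form of the argument, in which almost all positions survive each step. We draw nested ranges of scales at random, and then a randomly placed cube whose side length lies in the innermost range. At each step we discard the cubes that are global, meaning that some stored set begins near a corner and has its diameter in the chosen range. The discarded fractions form a geometric series, so some cube survives all steps at all of its corners. On the edges of this cube we exhibit points no two of which can belong to the same term. (Passing to a lightly used range of scales also underlies lower bounds for superconcentrators \cite{DDPW83}, and hard distributions for an inverse Ackermann bound appear in \cite{Pet06}.)

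This argument also indicates what a construction can afford: at distance $\ell$ from a corner, it can prepare for a number of alternatives that is a small power of $\ell$. The one-dimensional constructions \cite{Yao82,AS87} use this allowance to round an endpoint to coarser and coarser grids. Our main observation is that the allowance gained on one axis can pay for all the other axes as well. We grow the covered region from the corners of the query, always advancing the axis whose rounding is currently finest. The slab added in such a move is aligned to multiples of some $2^e$ on that axis, which saves a factor of $2^e$ in storage. All earlier moves started from roundings that were no coarser, so the shape of the slab has only about $2^{e/4}$ possibilities, once the initial roundings are fixed. We can therefore store the part of the slab at each corner as a single box. As a result, the numbers of steps on the different axes are added rather than multiplied.

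\section{Preliminaries}\label{sec:prelim}

Logarithms are in base 2, distances and diameters are in the $\ell_\infty$ norm, and $[a,b)$ denotes $\{a,\dots,b-1\}$. We assume $n\ge4$.

\begin{definition}[Schemes]
A family $\F$ of nonempty subsets of $[n]^d$ is a \emph{$k$-cover scheme} if every box is a union of at most $k$ members. It is a \emph{$k$-partition scheme} if its members are boxes and every box is a disjoint union of at most $k$ members. The \emph{density} of $\F$ is $|\F|/N$.
\end{definition}

A scheme contains all singletons, so its density is at least 1. A partition scheme answers queries over every commutative semigroup. Conversely, in the semigroup model \cite{Yao82,Cha90,Afs19}, the sets of entries that occur in the stored sums form a cover scheme. We prove lower bounds for cover schemes and construct partition schemes.

\paragraph{Tools for the lower bounds.}
A \emph{cube of side $L$} is a box $z+\{0,\dots,L\}^d$. For a nonempty set $X$ and $\sigma\in\{0,1\}^d$, let $v_\sigma(X)$ be the point whose $i$th coordinate is the smallest $i$th coordinate in $X$ if $\sigma_i=0$, and the largest if $\sigma_i=1$. The corners of a cube $Q$ are the points $v_\sigma(Q)=z+L\sigma$. A \emph{window} is an interval $[\ell,u)$ of positive integers, regarded as a range of diameters.

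\begin{definition}[Anchored sets and global cubes]
Fix a family $\F$ and a cube $Q$. For an integer $D\ge0$, a set $X$ is \emph{$D$-anchored} if $\|v_\sigma(X)-v_\sigma(Q)\|\le D$ for some $\sigma$. For a set $J$ of integers, $Q$ is \emph{$(D,J)$-global} if some $D$-anchored member of $\F$ has its diameter in $J$.
\end{definition}

\begin{lemma}[Separation]\label{lem:sep}
Let $Q$ be a cube of side $L\ge1$, and let $X\in\F$ be contained in $Q$.
\begin{enumerate}
\item[(a)] If $X$ has a point within distance $D$ of a corner of $Q$, then $X$ is $D$-anchored.
\item[(b)] If $X$ meets an edge of $Q$ with endpoint $v_\sigma(Q)$, then $v_\sigma(X)$ lies on that edge. In particular, if $X$ meets two distinct edges with a common corner, then $X$ is $0$-anchored.
\item[(c)] Let $W=[\ell,u)$ be a window containing $L$. If $Q$ is not $(D,W)$-global and $X$ is $D$-anchored, then $\diam X<\ell$.
\end{enumerate}
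\end{lemma}

\begin{proof}
For any $x\in X$, each coordinate of $v_\sigma(X)$ lies between the corresponding coordinates of $v_\sigma(Q)$ and $x$. This gives (a) and (b). For (c), we have $\diam X\le L<u$ and $\diam X\notin W$.
\end{proof}

For an integer $1\le L\le n/2$, a \emph{random cube of side $L$} is $z+\{0,\dots,L\}^d$, where $z$ is uniform in $\{1,\dots,\lceil n/2\rceil\}^d$ and independent of all other choices. This cube lies in $[n]^d$, and each value of $z$ has probability at most $2^d/N$.

\begin{lemma}[Few cubes are global]\label{lem:global}
Let $\F$ have density $r$, and fix $D\ge0$. Let $J$ be a random set of integers and $L$ a random integer with $1\le L\le n/2$, with any joint distribution. Suppose that $\Pr[x\in J]\le\pi$ for every $x$. Then a random cube of side $L$ is $(D,J)$-global with probability at most $4^d(2D+1)^d\pi r$.
\end{lemma}

\begin{proof}
Fix $X\in\F$ and condition on $(J,L)$. At most $2^d(2D+1)^d$ values of $z$ make $X$ $D$-anchored, so this happens with probability at most $4^d(2D+1)^d/N$. The event $\diam X\in J$ depends only on $J$ and has probability at most $\pi$. Now sum over the $rN$ members of $\F$.
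\end{proof}

\paragraph{Tools for the upper bounds.}
Let $H=\lfloor\log(n+1)\rfloor$.

\begin{definition}[Height and fringe]
The \emph{height} of a nonempty interval $I=[a,b)\subseteq[n]$ is the largest $h$ such that $\{a,\dots,b\}$ contains a multiple of $2^h$. For $0\le e\le h$, let $a_e$ and $b_e$ be the smallest and largest multiples of $2^e$ in $\{a,\dots,b\}$. The \emph{$e$-fringe} of $I$ is $I^e=[a,a_e)\cup[b_e,b)$.
\end{definition}

We have $1\le h\le H$ and $b-a<2^{h+1}$. Moreover $a_h=b_h$, because one of any two consecutive multiples of $2^h$ is a multiple of $2^{h+1}$. Hence $\emptyset=I^0\subseteq I^1\subseteq\dots\subseteq I^h=I$.

\begin{definition}[Patterns and tables]
For $0\le e\le f\le H$, a \emph{pattern} is one of the following families of nonempty intervals $[x,y)\subseteq[n]$.
\begin{itemize}
\item $\mathsf L(e,f)$: $x$ is a multiple of $2^e$, and $y$ is the smallest multiple of $2^f$ that is at least $x$.
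\item $\mathsf R(e,f)$: $y$ is a multiple of $2^e$, and $x$ is the largest multiple of $2^f$ that is at most $y$.
\item $\mathsf M(e,f)$: $x$ and $y$ are multiples of $2^e$, and $y-x<2^{f+1}$.
\end{itemize}
The first two have \emph{weight} $2^{1-e}$, and the third has weight $2^{f+1-2e}$. A \emph{table} is given by one pattern for each axis, and consists of all boxes whose sides belong to these patterns. Its weight is the product of their weights.
\end{definition}

\begin{lemma}\label{lem:tables}
A table of weight $\omega$ has at most $\omega N$ boxes. Furthermore, if $I$ has height $h$ and $0\le e\le f\le h$, then the following hold, where empty intervals are omitted.
\begin{enumerate}
\item[(a)] $I^f\setminus I^e$ is the disjoint union of an interval of $\mathsf L(e,f)$ and an interval of $\mathsf R(e,f)$.
\item[(b)] $I\setminus I^e$ is an interval of $\mathsf M(e,h)$.
\end{enumerate}
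\end{lemma}

\begin{proof}
An interval of $\mathsf L(e,f)$ is determined by $x/2^e$, and one of $\mathsf R(e,f)$ by $y/2^e$. In both cases this is a positive integer that is at most $2n/2^e$. An interval of $\mathsf M(e,f)$ is determined by the positive integers $x/2^e\le n/2^e$ and $(y-x)/2^e<2^{f+1-e}$. Multiplying over the axes gives the first statement. The intervals in (a) are $[a_e,a_f)$ and $[b_f,b_e)$, and the interval in (b) is $[a_e,b_e)$.
\end{proof}

Each of our constructions is a rule that partitions a query $Q=I_1\times\dots\times I_d$ into boxes and assigns each box to a table. We write $h_i$ for the height of $I_i$. The scheme is the union of all tables that the rule ever uses, so its density is at most their total weight.

\subsection{Ackermann functions}\label{sec:ack}

We use the same normalization as \cite{LMS22}.

\begin{definition}
Let $A(0,x)=2x$. For $g\ge1$, let $A(g,0)=1$ and $A(g,x+1)=A(g-1,A(g,x))$. Define
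\begin{align*}
\alpha_{2j}(n)&=\min\{x\ge0: A(j,x)\ge n\},\qquad \alpha_3(n)=\lceil\log\log n\rceil,\\
\alpha(m,N)&=\min\{g\ge1: A(g,4\lceil m/N\rceil)>\log N\}.
\end{align*}
\end{definition}

We have $A(1,x)=2^x$. We also use the standard inequalities
\begin{equation}\label{eq:ack}
A(g,x+1)\ge2A(g,x),\qquad A(g+1,x)\ge A(g,x)\ge2^x\qquad(g\ge1,\ x\ge0).
\end{equation}

\section{Warm-up: two and three terms per edge}

This section proves Theorem~\ref{thm:main} for $t=2$, and its upper bound for $t=3$. The lower bound for $t=3$ is the first case of the general argument in Section~\ref{sec:lower}.

\subsection{Two terms per edge}

\begin{theorem}\label{thm:two}
There is a $K_2$-partition scheme of density $O(\log^dn)$. If $k<K_3$, then every $k$-cover scheme has density $\Omega(\log n)$.
\end{theorem}

\begin{proof}
The upper bound is the usual product construction. Split each $I_i=I_i^{h_i}$ in two by Lemma~\ref{lem:tables}(a). This gives at most $2^d$ boxes, and the rule uses at most $2^dH^d$ tables, each of weight $2^d$.

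For the lower bound, let $\F$ have density $r$ and let $R=\lfloor\log_4(n/2)\rfloor$. Since $r\ge1$, we may assume $R\ge1$. Choose $W=[\ell,4\ell)$ uniformly among the windows with $\ell=1,4,\dots,4^{R-1}$. Choose $L$ uniformly among the $\ell$ even integers in $[2\ell,4\ell)$, and let $Q$ be a random cube of side $L$. We consider two bad events.

The first is that $Q$ is $(0,W)$-global. By Lemma~\ref{lem:global}, its probability is at most $4^dr/R$.

The second is that some member $X\subseteq Q$ has diameter $L$ and meets an edge of $Q$. Fix a member $X$ of diameter $x\ge1$. Then $\Pr[L=x]\le4/(Rx)$. Given $L=x$, Lemma~\ref{lem:sep}(b) leaves at most $2^dd(x+1)\le2^{d+1}dx$ possible values of $z$. Summing over $X$, the second event has probability at most $8d4^dr/R$.

If $r<R/((8d+1)4^d)$, then some outcome avoids both events. Mark the corners and the edge midpoints of its cube $Q$. These are $K_3$ points, at pairwise distances at least $L/2\ge\ell$. Suppose that a member $X\subseteq Q$ contains two of them. If one is a corner, or both are midpoints of edges with a common corner, then $X$ is $0$-anchored. Lemma~\ref{lem:sep}(c) gives $\diam X<\ell$, which is impossible. Otherwise they are midpoints of disjoint edges. Disjoint edges lie on opposite facets, so $\diam X=L$ and the second event occurs, which is also impossible. Hence $Q$ needs at least $K_3>k$ terms. We conclude that $r\ge R/((8d+1)4^d)$.
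\end{proof}

\subsection{Three terms per edge}

The product construction uses $3^d$ terms at this level. Handling the axes in increasing order of height reduces this to $K_3=(d+2)2^{d-1}$.

\begin{theorem}\label{thm:three}
There is a $K_3$-partition scheme of density $O(\alpha_3(n)^d)$.
\end{theorem}

\begin{proof}
Given a query, name the axes so that $h_1\le\dots\le h_d$. Let $e_i$ be the largest number of the form $\lceil(4/3)^s\rceil$, with $s\ge0$ an integer, that is at most $h_i$. Then $h_i<4e_i/3$, and $e_i$ belongs to a fixed set of $\Lambda=O(\alpha_3(n))$ values. The query is the disjoint union of $\prod_iI_i^{e_i}$ and the $d$ sets
\[
\prod_{i'<i}I_{i'}^{h_{i'}}\ \times\ (I_i\setminus I_i^{e_i})\ \times\ \prod_{i'>i}I_{i'}^{e_{i'}},\qquad i=1,\dots,d.
\]
By Lemma~\ref{lem:tables}, the first set splits into at most $2^d$ boxes, and each of the others into at most $2^{d-1}$. The total is at most $K_3$.

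Over all queries, the first set uses $O(\Lambda^d)$ tables of weight $2^d$. Consider the $i$th of the other sets, and put $e=e_i$. Its tables have weight $2^{d-1}2^{h_i+1-2e}\le2^{d-2e/3}$. Since $h_1,\dots,h_i<2e$, only $O((2e+\Lambda)^d)$ such tables arise for each $e$, even allowing for all orders of the axes. The total weight is thus
\[
O\Big(\Lambda^d+\sum_{e\ge1}(2e+\Lambda)^d2^{-2e/3}\Big)=O(\Lambda^d).\qedhere
\]
\end{proof}

\section{Lower bound for any number of terms}\label{sec:lower}

We derive the remaining cases of Theorem~\ref{thm:main}(1) from a statement about windows.

\begin{definition}[Wide windows]
A window $[\ell,u)$ is \emph{$0$-wide} if $u\ge\ell^{d+3}$. For $g\ge1$, it is \emph{$g$-wide} if $u\ge A(g,A(g,A(g,\ell)))$.
\end{definition}

Fix a constant $R_0\ge12\cdot20^d$ such that
\begin{equation}\label{eq:large}
(d+3)(\ell^{d+1}+1)+\ell\le2^\ell\qquad\text{for all }\ell\ge R_0.
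\end{equation}

\begin{theorem}\label{thm:lower}
Let $\F$ have density $r\ge1$, and let $j\ge1$ and $R\ge R_0r$ be integers. Suppose that there are $R$ disjoint $(j-1)$-wide windows $[\ell,u)$ with $\ell\ge R$ and $u\le n/2$. Then some cube in $[n]^d$ is not a union of fewer than $K_{2j+2}=2^d(1+dj)$ members of $\F$.
\end{theorem}

We first show that a wide window can be subdivided. We then use the subdivisions to draw a cube that is not global at any step, and finally count the terms that this cube needs.

\begin{lemma}\label{lem:split}
Let $g\ge1$ and $\ell\ge R_0$. Every $g$-wide window $[\ell,u)$ contains $\ell^{d+1}$ disjoint $(g-1)$-wide windows whose left endpoints are at least $2\ell$.
\end{lemma}

\begin{proof}
Put $M=\ell^{d+1}$. We give integers $2\ell\le x_0<\dots<x_M\le u$ such that each $[x_s,x_{s+1})$ is $(g-1)$-wide.

If $g=1$, let $x_s=\ell^{(d+3)^{s+1}}$. Then $x_0\ge2\ell$ and $x_{s+1}=x_s^{d+3}$. By \eqref{eq:large},
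\[
\log\log x_M=(M+1)\log(d+3)+\log\log\ell\le2^\ell\le\log\log u.
\]

If $g\ge2$, let $x_s=A(g,\ell+3s)$. Then $x_0\ge2^\ell\ge2\ell$, and $x_{s+1}$ is obtained from $x_s$ by three applications of $A(g-1,\cdot)$. By \eqref{eq:large} and \eqref{eq:ack}, $x_M\le A(g,2^\ell)\le A(g,A(g,\ell))\le u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose $W_1$ uniformly among the $R$ given windows. For $s=1,\dots,j-1$, choose $W_{s+1}$ uniformly among the windows that Lemma~\ref{lem:split} provides inside $W_s$. Write $W_s=[\ell_s,u_s)$ and set $\ell_0=0$. Then $W_s$ is $(j-s)$-wide, $\ell_1\ge R$, and $\ell_{s+1}\ge2\ell_s$.

Choose $L$ uniformly in $[\ell_j^{d+2},2\ell_j^{d+2})$. As $W_j$ is $0$-wide, $L$ belongs to all of $W_1,\dots,W_j$. In particular, $4\ell_j<L\le n/2$. Let $Q$ be a random cube of side $L$. We define bad events $B_0,\dots,B_j$:
\begin{itemize}
\item for $0\le s<j$, the event $B_s$ is that $Q$ is $(2\ell_s,W_{s+1})$-global;
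\item the event $B_j$ is that $Q$ is $(2\ell_j,\{L-4\ell_j,\dots,L\})$-global.
\end{itemize}

\begin{claim}
With positive probability, no bad event occurs.
\end{claim}

\begin{proof}
We apply Lemma~\ref{lem:global} to each event. With $D=0$ and $\pi=1/R$, it gives $\Pr[B_0]\le4^dr/R$. For $1\le s\le j$, condition on $W_1,\dots,W_s$ and take $D=2\ell_s$. If $s<j$, we may take $\pi=\ell_s^{-d-1}$. If $s=j$, we may take $\pi=(4\ell_j+1)/\ell_j^{d+2}\le5\ell_j^{-d-1}$. In both cases the conditional probability of $B_s$ is at most
\[
4^d(5\ell_s)^d\cdot5\ell_s^{-d-1}\cdot r=\frac{5\cdot20^dr}{\ell_s}\le\frac{5\cdot20^dr}{2^{s-1}R}.
\]
The probabilities therefore sum to at most $(4^d+10\cdot20^d)\,r/R<1$.
\end{proof}

Fix an outcome with no bad event. Mark each corner of $Q$ and give it \emph{rank} $0$. For each corner $v$, each of the $d$ edges at $v$ and each $s=1,\dots,j$, mark the point of that edge at distance $2\ell_s$ from $v$, and give it rank $s$. We say that these points, and $v$ itself, \emph{belong to} $v$. Since $L>4\ell_j$, we have marked $2^d(1+dj)$ distinct points.

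\begin{claim}
No member $X\in\F$ with $X\subseteq Q$ contains two marked points.
\end{claim}

\begin{proof}
Suppose that $X$ contains distinct marked points $x$ and $y$, of ranks $s\le s'$. There are three cases.

\emph{The points belong to different corners.} By Lemma~\ref{lem:sep}(a), $X$ is $2\ell_j$-anchored. The two corners are at distance $L$, so $L-4\ell_j\le\diam X\le L$. Hence $B_j$ occurs, a contradiction.

\emph{The points belong to the same corner and $s<s'$.} By Lemma~\ref{lem:sep}(a), $X$ is $2\ell_s$-anchored. Since $B_s$ does not occur, Lemma~\ref{lem:sep}(c) gives $\diam X<\ell_{s+1}$. However, $\|x-y\|\ge2\ell_{s+1}-2\ell_s\ge\ell_{s+1}$.

\emph{The points belong to the same corner and $s=s'$.} Then $s\ge1$, and the points lie on different edges at that corner. By Lemma~\ref{lem:sep}(b), $X$ is $0$-anchored. Since $B_0$ does not occur, $\diam X<\ell_1$. However, $\|x-y\|=2\ell_s>\ell_1$.
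\end{proof}

Any representation of $Q$ as a union of members of $\F$ thus has a separate term for each marked point.
\end{proof}

\begin{proof}[Completing the proof of Theorem~\ref{thm:main}(1)]
The case $t=2$ is Theorem~\ref{thm:two}. For the other cases, let $\F$ be a $k$-cover scheme of density $r$, and put $R=\lceil R_0r\rceil=O(r)$.

If $t=3$, then $k<K_4$. The numbers $R^{(d+3)^s}$, for $s=0,\dots,R$, delimit $R$ disjoint $0$-wide windows. Theorem~\ref{thm:lower} with $j=1$ forces $R^{(d+3)^R}>n/2$. Hence $\alpha_3(n)=O(R)$.

If $t=2j\ge4$, then $k<K_{2j+2}$. The numbers $A(j,R+3s)$, for $s=0,\dots,R$, are at least $R$ and delimit $R$ disjoint $(j-1)$-wide windows. Theorem~\ref{thm:lower} forces $A(j,4R)>n/2$. By \eqref{eq:ack}, $\alpha_{2j}(n)\le4R+1$.

In both cases $r=\Omega(\alpha_t(n))$, with a constant that does not depend on $t$.
\end{proof}

\section{Upper bound for any number of terms}\label{sec:upper}

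\begin{theorem}\label{thm:upper}
Let $j\ge2$ and $r=\alpha_{2j}(n)$.
\begin{enumerate}
\item There is a $K_{2j}$-partition scheme of density $O(r^d)$.
\item There is a $k$-partition scheme of density $O(r)$, where $k=K_{2j}$ if $j\ge3$, and $k=(2d-1)2^d+2$ if $j=2$.
\item The scheme of assertion 2 can be implemented with $O(Nr)$ space and preprocessing time and $O(j)$ query time.
\end{enumerate}
\end{theorem}

Assertion 1 and Theorems~\ref{thm:two} and~\ref{thm:three} give Theorem~\ref{thm:main}(2). Since $(2d-1)2^d+2\ge K_4$, assertion 2 gives Theorem~\ref{thm:main}(3).

\begin{remark}\label{rem:sides}
The side lengths enter the constructions only through the bound $H$ on heights and the count in Lemma~\ref{lem:tables}, which is done one axis at a time. All our upper bounds therefore hold for arrays with unequal sides, with $N$ the number of entries and $n$ the longest side.
\end{remark}

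\subsection{A tree of exponents}

We will reach the height of an interval through at most $j$ increasing exponents, each of which has few possible successors. Let
\[
c=4d,\qquad w(e)=c^2\,2^{\lceil e/c\rceil}.
\]

\begin{definition}
Let $T$ be the following ordered tree, whose vertices are named $0,1,2,\dots$ in preorder. The root $0$ has $r$ children, denoted $\rho_1<\dots<\rho_r$. A vertex $e$ of depth between $1$ and $j-1$ has $w(e)$ children. The vertices of depth $j$ are leaves.
\end{definition}

The definition is not circular: in a depth-first construction, a vertex receives its name before its children are created.

\begin{lemma}\label{lem:tree}
The tree $T$ has the following properties.
\begin{enumerate}
\item[(a)] Each of $1,\dots,H$ is a vertex.
\item[(b)] $\rho_s\ge s$ for $s\le r$, and $\rho_{s+1}\ge c\rho_s$ for $s<r$.
\item[(c)] For $e\ge1$, the set $\Gamma(e)$ of vertices whose parent is in $\{1,\dots,e\}$ has size $O(e2^{e/c})$.
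\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathrm{next}(v)$ be one more than the largest vertex in the subtree of $v$. We show by induction on $g=1,\dots,j-1$ that every vertex $v$ of depth $j-g$ satisfies
\begin{equation}\label{eq:next}
\mathrm{next}(v)\ge c\,A(g,\lceil v/c\rceil).
\end{equation}
For $g=1$ this follows from $\mathrm{next}(v)\ge w(v)$.

Now let $2\le g\le j$, and assume \eqref{eq:next} for $g-1$. Let $v$ have depth $j-g$ and children $x_0<\dots<x_{q-1}$, and put $x_q=\mathrm{next}(v)$. Then $x_{s+1}=\mathrm{next}(x_s)\ge cA(g-1,\lceil x_s/c\rceil)$. Since $\lceil x_0/c\rceil\ge1=A(g,0)$, it follows that $x_s\ge cA(g,s)$ for $1\le s\le q$.

If $g<j$, then $q=w(v)\ge\lceil v/c\rceil$, which proves \eqref{eq:next}. If $g=j$, then $v$ is the root and $q=r$, so $\mathrm{next}(0)\ge cA(j,r)\ge cn>H$. This proves (a).

For (b), the first inequality is immediate. The second holds because $j\ge2$, so that $\rho_s$ has $w(\rho_s)\ge c\rho_s$ children, all of which precede $\rho_{s+1}$. For (c), we have $|\Gamma(e)|\le e\,w(e)$.
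\end{proof}

\subsection{Growing a box from its corners}

Fix a query $Q=I_1\times\dots\times I_d$. The \emph{class} of axis $i$ is the index $s_i$ such that $h_i$ lies in the subtree of $\rho_{s_i}$.

A \emph{state} is a vector $(e_1,\dots,e_d)$ with $1\le e_i\le h_i$. It represents the region $\prod_iI_i^{e_i}$, so the state $(h_1,\dots,h_d)$ represents $Q$. A \emph{move} on axis $i$ raises $e_i$ from its current value $e$ to some $f$ with $e<f\le h_i$. We call $e$ the \emph{level} of the move. The new region is the disjoint union of the old region and the \emph{slab}
\begin{equation}\label{eq:slab}
(I_i^f\setminus I_i^e)\times\prod_{i'\ne i}I_{i'}^{e_{i'}}.
\end{equation}
Thus a sequence of moves ending at $(h_1,\dots,h_d)$ partitions $Q$ into the initial region and the slabs.

Let $G$ be a set of axes such that $e_i=\rho_{s_i}$ for all $i\in G$. The procedure $\textsc{Advance}(G)$ repeats the following step until $e_i=h_i$ for all $i\in G$:
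\begin{quote}
Among the axes $i\in G$ with $e_i\ne h_i$, take the one with the smallest $e_i$, breaking ties by index. Move $e_i$ to its child on the path to $h_i$ in $T$.
\end{quote}

\begin{lemma}\label{lem:advance}
$\textsc{Advance}(G)$ makes at most $j-1$ moves on each axis. Immediately after it makes a move of level $e$, every $i\in G$ satisfies $e_i=\rho_{s_i}$ or $e_i\in\Gamma(e)$.
\end{lemma}

\begin{proof}
Each $e_i$ starts at depth 1 and descends to depth at most $j$. The level of a move is the minimum of $e_i$ over the unfinished axes in $G$. The values $e_i$ only increase and the set of unfinished axes only shrinks, so the levels are nondecreasing. If axis $i$ has moved, the parent of $e_i$ is the level of its latest move, and this level lies in $\{1,\dots,e\}$.
\end{proof}

\begin{proof}[Proof of assertion 1 of Theorem~\ref{thm:upper}]
Start from the state $(\rho_{s_1},\dots,\rho_{s_d})$ and run $\textsc{Advance}$ on all axes. Split each factor of the initial region and of every slab in two, using Lemma~\ref{lem:tables}(a). This gives at most $2^d(1+d(j-1))=K_{2j}$ boxes.

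Over all queries, the initial regions use at most $2^dr^d$ tables of weight $2^d$. A table used by a move of level $e$ has weight $2^{d-e}$. Given $e$, it is determined by the moving axis, the choice of $\mathsf L$ or $\mathsf R$ on each axis, and the state after the move. By Lemmas~\ref{lem:advance} and~\ref{lem:tree}(c), the number of such tables is at most
\[
d2^d(r+|\Gamma(e)|)^d=O(r^de^d2^{e/4}).
\]
The total weight is $O(r^d)\cdot\big(1+\sum_{e\ge1}e^d2^{-3e/4}\big)=O(r^d)$.
\end{proof}

\subsection{Removing the exponent from the storage}

The factor $r^d$ arises because a table may depend on $d$ unrelated classes. We now arrange that each table depends on only one freely chosen class. This requires extra moves when the classes are far apart. In that situation, however, some sides of the query are so short that later slabs can contain them unsplit, and the saving pays for the extra moves.

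\begin{proof}[Proof of assertion 2 of Theorem~\ref{thm:upper}]
Sort the axes by class, and cut the sorted list wherever two consecutive classes differ by at least 2. Call the resulting groups $G_1,\dots,G_q$, in increasing order of class. Let $\gamma_p$ be the smallest class in $G_p$, and let $\beta_p=\rho_{\gamma_p}$. All classes in $G_p$ lie in $[\gamma_p,\gamma_p+d)$. If axis $i$ is in a group before $G_p$, then $s_i\le\gamma_p-2$, and Lemma~\ref{lem:tree}(b) gives
\begin{equation}\label{eq:short}
h_i+1\le\rho_{\gamma_p-1}\le\beta_p/c.
\end{equation}

\paragraph{The partition.}
We proceed in phases $p=1,\dots,q$. At the start of phase $p$, the state is
\begin{equation}\label{eq:state}
e_i=\begin{cases}
h_i&\text{if $i$ is in a group before $G_p$,}\\
\rho_{s_i}&\text{if $i\in G_p$,}\\
\beta_p&\text{if $i$ is in a group after $G_p$.}
\end{cases}
\end{equation}
The initial state is \eqref{eq:state} for $p=1$, and we split its region into at most $2^d$ boxes as before. Phase $p$ has two steps.
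\begin{enumerate}
\item[(i)] Make one move on each axis $i$ in a group after $G_p$. It raises $e_i$ from $\beta_p$ to $\rho_{s_i}$ if $i\in G_{p+1}$, and to $\beta_{p+1}$ otherwise.
\item[(ii)] Run $\textsc{Advance}(G_p)$.
\end{enumerate}
The moves in (i) are legal, since $\beta_p<\beta_{p+1}\le\rho_{s_i}\le h_i$. Phase $p<q$ establishes \eqref{eq:state} for $p+1$, and phase $q$ ends at $(h_1,\dots,h_d)$.

During phase $p$, call the axes in groups before $G_p$ \emph{closed}. The factor of a closed axis $i$ in a slab \eqref{eq:slab} is the whole interval $I_i$. We leave it unsplit and regard it as a member of $\mathsf M(0,h_i)$, by Lemma~\ref{lem:tables}(b). All other factors are split in two as before.

\paragraph{The number of terms.}
At least $p-1$ axes are closed in phase $p$, so each move of that phase yields at most $2^{d-p+1}$ boxes. An axis of $G_p$ moves once in each earlier phase and at most $j-1$ times in phase $p$. Its moves therefore yield at most
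\begin{equation}\label{eq:count}
\sum_{p'=1}^{p-1}2^{d-p'+1}+(j-1)2^{d-p+1}=2^d\big(2+(j-3)2^{1-p}\big)
\end{equation}
boxes. If $j\ge3$, this is at most $2^d(j-1)$, and the total is at most $2^d+d2^d(j-1)=K_{2j}$. If $j=2$, then \eqref{eq:count} increases with $p$, and the $i$th axis in sorted order has $p\le i$. The total is then at most
\[
2^d+2^d\sum_{i=1}^d(2-2^{1-i})=(2d-1)2^d+2.
\]

\paragraph{The storage.}
Every entry of the initial state is $\rho_s$ for some $s\in[\gamma_1,\gamma_1+d)$. Hence there are at most $rd^d$ initial states, and their tables have total weight $O(r)$.

Consider a move of level $e$ in phase $p$. In both steps of the phase, $e\ge\beta_p\ge\gamma_p$. The pattern of the moving axis has weight $2^{1-e}$. The pattern of a closed axis $i$ has weight $2^{h_i+1}\le2^{e/c}$, by \eqref{eq:short}. Every other pattern has weight 2. Each table used by the move thus has weight at most $2^{d-3e/4}$.

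Given $e$, such a table is determined by the moving axis, one of the letters $\mathsf L,\mathsf R,\mathsf M$ for each axis, and the state after the move. The entries of that state are restricted as follows.
\begin{itemize}
\item A closed axis has $e_i=h_i\le e$, by \eqref{eq:short}.
\item An axis of $G_p$ has $e_i\in\Gamma(e)$ or $e_i=\rho_{s_i}$, where $s_i<\gamma_p+d\le e+d$. In step (i) this follows from \eqref{eq:state}, and in step (ii) from Lemma~\ref{lem:advance}.
\item An axis of a later group has $e_i=\beta_p\le e$, or $e_i=\rho_s$ with $s\in[\gamma_{p+1},\gamma_{p+1}+d)$.
\end{itemize}
Consequently, there is a single $\gamma\in\{1,\dots,r\}$ such that all entries lie in
\[
\{1,\dots,e\}\ \cup\ \Gamma(e)\ \cup\ \{\rho_s:s<e+d\}\ \cup\ \{\rho_s:\gamma\le s<\gamma+d\}.
\]
This set depends only on $e$ and $\gamma$, and has size $O(e2^{e/c})$. Over all queries and all phases, the moves of level $e$ therefore use $O(re^d2^{e/4})$ tables. The total weight is
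\[
O(r)\cdot\Big(1+\sum_{e\ge1}e^d2^{-e/2}\Big)=O(r).\qedhere
\]
\end{proof}

\subsection{Running time}

\begin{proof}[Proof of assertion 3 of Theorem~\ref{thm:upper}]
Generate the vertices $0,\dots,H$ of $T$, together with their parents and classes. The moves made for a query, and the tables assigned to them, depend only on its vector of heights. We list all tables by running the rule on each of the $H^d$ vectors, with at most $dH$ moves per vector. A table is specified by at most $d+1$ exponents and $O(1)$ further bits, so a directly addressed directory of the tables has size $O(H^{d+1})$. All of this takes $O(H^{d+1})=O(N)$ time and space. Each table is stored as an array, indexed as in the proof of Lemma~\ref{lem:tables}.

Next, for each axis and each $e\le H$, compute the sums over the blocks $[x,x+2^e)\subseteq[n]$ along that axis, where $2^e$ divides $x$ and the other coordinates are fixed. Each block with $e\ge1$ is the union of two smaller blocks, so this takes $O(N)$ time in total.

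In each of our tables, at most one pattern has a nonzero first parameter $e$. We fill the table by summing along one axis at a time. If there is such a pattern, we begin with its axis and use the block sums; on the other axes, blocks are single coordinates. In any pattern, an interval is either one block or the union of one block and a shorter interval of the same pattern. Hence each new entry costs at most one addition. The patterns handled after the first have weight at least 1, so a table of weight $\omega$ is filled in $O(1+\omega N)$ time. Summing over the tables gives $O(Nr)$.

Finally, the height of $[a,b)$ is the position of the most significant bit in which $a-1$ and $b$ differ. It can be read from a lookup table of size $O(n)$. A query finds its $d$ paths in $T$ by following parent pointers, and then makes $O(j)$ moves. Each move takes $O(1)$ arithmetic operations, table lookups and additions.
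\end{proof}

\appendix
\section{The tradeoff in terms of the two-parameter inverse Ackermann function}\label{app}

Here we deduce Theorem~\ref{thm:alpha}. We need two inequalities, the first of which also appears in the appendix of \cite{LMS22}.

\begin{claim}\label{clm:ack}
Let $g\ge1$. Then $A(g+1,x)\ge A(g,2x)$ for $x\ge4$, and $A(g+1,x+1)\ge2^{A(g,x)}$ for $x\ge0$.
\end{claim}

\begin{proof}
By \eqref{eq:ack}, $A(g+1,x)=A(g,A(g+1,x-1))\ge A(g,2^{x-1})$, and $2^{x-1}\ge2x$ when $x\ge4$. Similarly, $A(g+1,x+1)=A(g,A(g+1,x))\ge2^{A(g+1,x)}\ge2^{A(g,x)}$.
\end{proof}

Iterating the first inequality gives
\begin{equation}\label{eq:iter}
A(g+b,x)\ge A(g,2^bx)\qquad(g\ge1,\ b\ge0,\ x\ge4).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:alpha}]
Write $\mu=\lceil m/N\rceil$ and $g=\alpha(m,N)$.

\emph{Upper bound.} Let $C\ge1$ be a constant such that the scheme of Theorem~\ref{thm:upper}(2) has density at most $C\alpha_{2j}(n)$. Set $C_d=4C$ and $x=\lfloor m/(CN)\rfloor\ge4$. There is an integer $b\ge1$, depending only on $d$, such that $2^bx\ge4\mu+1$. Put $j=g+1+b\ge3$. By \eqref{eq:iter} and Claim~\ref{clm:ack},
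\[
A(j,x)\ge A(g+1,4\mu+1)\ge2^{A(g,4\mu)}>N\ge n.
\]
Hence $\alpha_{2j}(n)\le x$, and the scheme has at most $CxN\le m$ members. It uses at most $K_{2j}\le d2^dj=d2^dg+O(1)$ terms. The time and space bounds follow from Theorem~\ref{thm:upper}(3).

\emph{Lower bound.} Consider a $k$-cover scheme with at most $m$ members, and let $j\ge2$ be the smallest integer with $k<K_{2j+2}$. Either $j=2$ or $k\ge K_{2j}$, so in both cases $k\ge d2^d(j-2)$. The scheme is also a $(K_{2j+2}-1)$-cover scheme. Theorem~\ref{thm:main}(1) therefore gives $\alpha_{2j}(n)\le C'\mu$, for an integer $C'$ depending only on $d$. Choose an integer $b'\ge0$, depending only on $d$, such that $4\cdot2^{b'}\ge C'+d$. By \eqref{eq:iter} and \eqref{eq:ack},
\[
A(j+b',4\mu)\ge A(j,C'\mu+d)\ge2^dn>d\log n=\log N.
\]
Thus $g\le j+b'$, and $k\ge d2^d(g-b'-2)=d2^d\alpha(m,N)-O(1)$.
\end{proof}

\end{document}
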